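\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\KM}{\mathbf K^{\mathrm M}}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
\newcommand{\KSp}{\mathbf K^{\mathrm{Sp}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\Hmot}{H_{\mathrm{mot}}}
\newcommand{\Het}{H_{\text{\'et}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
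\DeclareMathOperator{\Hom}{Hom}

\title[On rank $2$ bundles with prescribed Chern classes]{On rank $2$ bundles with prescribed Chern classes over smooth affine fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazelton, Opie and Syed showed that two mod $2$ motivic cohomology groups control the number of rank $2$ vector bundles with given Chern classes on a smooth affine fourfold over an algebraically closed field of characteristic other than $2$ and $3$. We give a short proof. Its main point is that the top cohomology of every strictly $\A^1$-invariant sheaf on such a variety is divisible, because the Chow group of zero-cycles is. This removes the need for Fasel's vanishing theorem, for rational motivic homotopy theory, and for the torsion-freeness of zero-cycles. One further lemma extends the theorem to characteristic $3$.
\end{abstract}
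\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth affine variety over an algebraically closed field $k$, and write $\mathcal V_2(X)$ for the set of isomorphism classes of rank $2$ vector bundles on $X$. This paper concerns the fibers of the map
\[
(c_1,c_2)\colon \mathcal V_2(X)\to \CH^1(X)\times\CH^2(X).
\]

For surfaces the map is bijective by work of M.~P.~Murthy and R.~G.~Swan \cite{MS}. For threefolds, N.~Mohan Kumar and Murthy proved surjectivity \cite{MKM}, and A.~Asok and J.~Fasel used $\A^1$-homotopy theory to prove injectivity away from characteristic $2$ \cite{AF}. Both properties fail for fourfolds. Mohan Kumar constructed non-trivial bundles with trivial Chern classes \cite{MK}, and Asok, Fasel and M.~J.~Hopkins found that a Steenrod operation cuts out the image \cite{AFH}. The fibers were then bounded by T.~Brazelton, M.~Opie and T.~Syed. Our purpose is to give a simpler proof of their main theorem, which we state with the numerical bound implicit in their argument.

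\begin{theorem}[\cite{BOS}]\label{thm:main}
Suppose that $k$ is algebraically closed with $\operatorname{char}k\neq2,3$, and that $X$ is a smooth affine fourfold over $k$. Then every fiber of $(c_1,c_2)$ has cardinality at most
\[
\bigl|\Hmot^5(X,\Z/2(3))\bigr|\cdot\bigl|\CH^3(X)/2\bigr|.
\]
In particular, $(c_1,c_2)$ is injective if both groups vanish, and has finite fibers if both groups are finite.
\end{theorem}

Obstruction theory reduces Theorem~\ref{thm:main} to estimates for three cohomology groups. The hard one has coefficients in an $\A^1$-homotopy sheaf of $\SL_2\simeq\A^2\setminus0$ for which we have no description. The estimate needed is the following, proved in \cite[\S3.3]{BOS} when $\operatorname{char}k\neq2,3$.

\begin{theorem}[see Section~\ref{sec:stage3}]\label{thm:vanishing}
Suppose that $k$ is algebraically closed with $\operatorname{char}k\neq2$. For every smooth affine fourfold $X$ over $k$ and every line bundle $\cL$ on $X$,
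\[
H^4_{\mathrm{Nis}}\bigl(X,\pi_3^{\A^1}(\SL_2)(\cL)\bigr)=0.
\]
\end{theorem}

The proof in \cite{BOS}, the only earlier one that we know, combines four substantial results:
\begin{itemize}
\item the vanishing of $H^4_{\mathrm{Nis}}(X,\pi_4^{\A^1}(\A^4\setminus0))$, which is a case of the key theorem in Fasel's proof of Suslin's cancellation conjecture \cite{Fasel} and rests in turn on the work of Fasel--Rao--Swan on unimodular rows \cite{FRS};
\item the rational equivalence $\SL_2\to K(\Z(2),3)$ of \cite{AFHloc};
\item the torsion-freeness of $\CH^4(X)$ \cite{Srinivas};
\item divisibility of the cohomology of $\KMW_4$ in degrees $2$ and $3$ \cite{Fasel}.
\end{itemize}
We use none of these. Two short arguments take their place. First, for \emph{any} strictly $\A^1$-invariant sheaf $\bA$, the universal property of Milnor--Witt $K$-theory makes $H^4_{\mathrm{Nis}}(X,\bA)$ a quotient of $\CH^4(X)\otimes\bA_{-4}(k)$. Since $\CH^4(X)$ is divisible, sheaves of finite exponent have no top cohomology (Proposition~\ref{prop:top}). Second, the degree $12$ self-map of $\A^4\setminus0$ lifts to $\Symp_4$, so everything that $\A^4\setminus0\simeq\Symp_4/\SL_2$ contributes to the homotopy sheaves of $\SL_2$ is killed by $12$ (Lemma~\ref{lem:twelve}). Theorem~\ref{thm:vanishing} follows at once, and the same two facts shorten the second of the three estimates.

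Much of the surrounding argument is borrowed. The obstruction-theoretic setup comes from \cite{AFH,BOS}, and the facts about symplectic $K$-theory from \cite{AF}. The first estimate is obtained as in \cite[\S3.1]{BOS}. The strategy of showing that a top cohomology group is both torsion and divisible is Fasel's \cite{Fasel}; he gets torsion from Suslin's matrices, which play the role of our lift, and divisibility from \cite{FRS}. His method has recently been carried over to real varieties in \cite{BFL}. Divisibility of $\CH^4(X)$ is applied to the particular sheaf $\KM_4/12$ in the proof of \cite[Theorem 2.2.2]{AFH}. The simplification here comes from applying it to sheaves that have not been computed.

Characteristic $3$ is excluded at only one step of our proof. In Section~\ref{sec:three}, which is not needed for the results above, we supply that step and obtain:

\begin{theorem}\label{thm:three}
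Theorem~\ref{thm:main} also holds when $\operatorname{char}k=3$.
\end{theorem}

\subsection{Conventions}
\begin{itemize}
\item The field $k$ is algebraically closed and $\operatorname{char}k\neq2$. Varieties are irreducible.
\item Sheaves and cohomology are taken in the Nisnevich topology unless we say otherwise. For strictly $\A^1$-invariant sheaves, Zariski and Nisnevich cohomology agree \cite[Corollary 5.43]{Morel}.
\item We abbreviate $\pi_i^{\A^1}$ to $\pi_i$. Free and pointed $\A^1$-homotopy classes of maps are written $[-,-]$ and $[-,-]_\bullet$.
\item If $\Gm$ acts on a sheaf $\bA$ and $\cL$ is a line bundle on $X$, then $\bA(\cL)$ is the twist of $\bA|_X$ by the $\Gm$-torsor of $\cL$. Twisting is exact, and $\bA(\cL)=\bA|_X$ if the action is trivial.
\end{itemize}

\section{Background and vanishing results}

\subsection{Strictly $\A^1$-invariant sheaves and contractions}

The contraction of a sheaf $\bA$ of abelian groups is given by $\bA_{-1}(U)=\ker(\bA(\Gm\times U)\to\bA(U))$, the map being restriction to $1\in\Gm$. Its $d$-th iterate is $\bA_{-d}$. We use three foundational results of F.~Morel \cite[Corollary 6.24, Lemma 7.33, Theorems 6.13 and 3.37]{Morel}.
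\begin{enumerate}
\item[(M1)] Strictly $\A^1$-invariant sheaves are closed under kernels and cokernels, and the functor $\bA\mapsto\bA_{-d}(k)$ is exact on them.
\item[(M2)] If $\mathcal Y$ is pointed and $\A^1$-connected and $i\geq2$, then $\pi_i(\mathcal Y)$ is strictly $\A^1$-invariant, and $\pi_i(\mathcal Y)_{-d}$ is the sheafification of $U\mapsto[U_+\wedge S^i\wedge\Gm^{\wedge d},\mathcal Y]_\bullet$.
\item[(M3)] For $d\geq1$ and $\bA$ strictly $\A^1$-invariant, there is an isomorphism of groups $\Hom(\KMW_d,\bA)\cong\bA_{-d}(k)$, natural in $\bA$.
\end{enumerate}

Let $X$ be a smooth variety of dimension $d$. The powers $\bI^j$ of the fundamental ideal of the Witt sheaf, on which $t\in\Gm$ acts by $\langle t\rangle$, fit into exact sequences
\begin{gather}
0\to\bI^{j+1}\to\KMW_j\to\KM_j\to0,\notag\\
0\to\bI^{j+1}(\cL)\to\bI^j(\cL)\to(\KM_j/2)|_X\to0,\label{eq:I}
\end{gather}
the second by the Milnor conjecture \cite{OVV}. As $k$ is algebraically closed, $\bI^{d+1}|_X=0$ \cite[Proposition 5.1]{AF}. Hence
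\begin{equation}\label{eq:restrict}
\KMW_d|_X\cong\KM_d|_X\qquad\text{and}\qquad\bI^d(\cL)\cong(\KM_d/2)|_X.
\end{equation}
In particular, $H^d(X,\KMW_d)\cong H^d(X,\KM_d)\cong\CH^d(X)$.

\subsection{Top cohomology and zero-cycles}

\begin{proposition}\label{prop:top}
Let $X$ be a smooth affine variety of dimension $d\geq1$, and let $\bA$ be a strictly $\A^1$-invariant sheaf.
\begin{enumerate}
\item[(a)] If $\bA_{-d}(k)=0$, then $H^d(X,\bA(\cL))=0$ for every action of $\Gm$ on $\bA$ and every line bundle $\cL$.
\item[(b)] The group $H^d(X,\bA)$ is a quotient of $\CH^d(X)\otimes\bA_{-d}(k)$. It is therefore divisible, and it vanishes if $\bA$ is killed by a positive integer.
\end{enumerate}
\end{proposition}

\begin{proof}
Nisnevich cohomological dimension is bounded by Krull dimension. So the local cohomology of any abelian sheaf at a point of codimension $c$ vanishes in degrees above $c$, and the coniveau spectral sequence shows that $H^d(X,-)$ is generated by classes supported at closed points. A choice of local parameters at a closed point $x$ gives a purity equivalence $X/(X\setminus x)\simeq S^d\wedge\Gm^{\wedge d}$ \cite[\S3, Theorem 2.23]{MV}, and thus an isomorphism $H^d_x(X,\bA)\cong\bA_{-d}(k)$ natural in $\bA$. We obtain a surjection, natural in $\bA$,
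\begin{equation}\label{eq:points}
\bigoplus_{x\in X(k)}\bA_{-d}(k)\twoheadrightarrow H^d(X,\bA).
\end{equation}
Since $\cL$ is trivial near each $x$, the same direct sum surjects onto $H^d(X,\bA(\cL))$. This proves (a).

For $a\in\bA_{-d}(k)$, let $f_a\colon\KMW_d\to\bA$ be the morphism given by (M3). Consider the homomorphism
\[
H^d(X,\KMW_d)\otimes\bA_{-d}(k)\to H^d(X,\bA),\qquad z\otimes a\mapsto(f_a)_*z.
\]
By naturality of (M3), $f_a$ sends the element of $(\KMW_d)_{-d}(k)$ corresponding to the identity to $a$. By naturality of \eqref{eq:points}, the class of $a$ placed at any point $x$ then lies in the image of $(f_a)_*$. So the homomorphism is surjective, which is the first claim of (b).

The rest follows from the classical fact that $\CH^d(X)$ is divisible. Indeed, each closed point of $X$ comes from a smooth affine curve finite over $X$, and the Picard group of this curve is a quotient of the divisible group of $k$-points of the Jacobian of its smooth completion.
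\end{proof}

\subsection{Milnor $K$-theory modulo $n$}

The next argument is given for $n=2$ in \cite[\S3.1]{BOS}. We shall also use it for $n=12$.

\begin{lemma}\label{lem:BO}
If $X$ is a smooth affine fourfold and $n$ is invertible in $k$, then $H^i(X,\KM_4/n)=0$ for $i\geq2$.
\end{lemma}

\begin{proof}
Choose a primitive $n$-th root of unity. By the norm residue theorem \cite{Voevodsky}, the Bloch--Ogus spectral sequence \cite[\S6]{BO} reads
\[
E_2^{i,j}=H^i(X,\KM_j/n)\Longrightarrow\Het^{i+j}(X,\Z/n),
\]
and $E_2^{i,j}=0$ for $i>j$. The \'etale cohomology of an affine fourfold vanishes above degree $4$ \cite[Theorem VI.7.2]{Milne}. Applied to the affine open subsets of $X$, this gives $E_2^{i,j}=0$ for $j>4$, so no differential enters the row $j=4$. For $i,r\geq2$, the differential $d_r$ leaving position $(i,4)$ lands in $E_r^{i+r,5-r}$, which is zero because $i+r>5-r$. Thus for $i\geq2$ the group $E_2^{i,4}$ is a subquotient of $\Het^{i+4}(X,\Z/n)=0$.
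\end{proof}

\subsection{A symplectic fiber sequence}\label{sec:symplectic}

Put $Q=\A^4\setminus0$, pointed by $(1,0,0,0)$. Then $Q\simeq S^3\wedge\Gm^{\wedge4}$ and $\pi_3(Q)=\KMW_4$ \cite[Theorem 6.40]{Morel}. Let $\Symp_4$ be the group of the form $dx_1\wedge dx_2+dx_3\wedge dx_4$, with $\SL_2$ embedded as the lower diagonal block. Taking first columns gives an $\A^1$-fiber sequence \cite[\S2]{AF}
\begin{equation}\label{eq:fiber}
\SL_2\to\Symp_4\xrightarrow{\ q\ }Q.
\end{equation}
It is equivariant for the pointed actions in which $t\in\Gm$ acts on the two groups by conjugation with $\diag(t,1)$ and $\diag(t,1,t,1)$, and on $Q$ by the linear map $\diag(1,t^{-1},1,t^{-1})$.

We need the following computations, which Asok and Fasel made for their classification over threefolds. Here $\KSp_i$ is the $i$-th symplectic $K$-theory sheaf.

\begin{theorem}[Asok--Fasel]\label{thm:AF}\leavevmode
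\begin{enumerate}
\item[(a)] There are isomorphisms $\pi_2(\Symp_4)\cong\KSp_3$ and $\pi_3(\Symp_4)\cong\KSp_4$, and $(\KSp_4)_{-4}(k)\cong\KSp_0(k)\cong\Z$ \cite[Theorem 2.6, Proposition 4.4]{AF}.
\item[(b)] The cokernel of the composite $\pi_3(\Symp_4)\xrightarrow{q_*}\KMW_4\to\KM_4$ is killed by $12$ \cite[Proposition 3.2]{AF}.
\item[(c)] Let $\Gm$ act on $\KSp_3\cong\pi_2(\Symp_4)$ as above. For every smooth variety $X$ and line bundle $\cL$ on $X$, the group $H^3(X,\KSp_3(\cL))$ is a quotient of $\CH^3(X)/2$ \cite[Lemmas 4.6 and 4.7, Proposition 4.16]{AF}.
\end{enumerate}
\end{theorem}

Define strictly $\A^1$-invariant sheaves
\[
\bN=\ker\bigl(\pi_3(\Symp_4)\xrightarrow{q_*}\pi_3(Q)\bigr),\qquad
\bT_i=\coker\bigl(\pi_i(\Symp_4)\xrightarrow{q_*}\pi_i(Q)\bigr)\quad(i=3,4).
\]
The long exact sequence of \eqref{eq:fiber} yields $\Gm$-equivariant exact sequences
\begin{gather}
0\to\bT_3\to\pi_2(\SL_2)\to\KSp_3\to0,\label{eq:pi2}\\
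0\to\bT_4\to\pi_3(\SL_2)\to\bN\to0.\label{eq:pi3}
\end{gather}

\begin{lemma}\label{lem:twelve}
We have $\bN_{-4}(k)=0$. The sheaves $\bT_3$ and $\bT_4$ are killed by $12$, and $\Gm$ acts trivially on them.
\end{lemma}

\begin{proof}
Apply the exact functor $(-)_{-4}(k)$ to $q_*\colon\pi_3(\Symp_4)\to\pi_3(Q)$. By (M2) the result is
\[
q_*\colon[Q,\Symp_4]_\bullet\to[Q,Q]_\bullet.
\]
The source is $\Z$ by Theorem~\ref{thm:AF}(a). The target is $\KMW_0(k)$, which maps isomorphically to $\KM_0(k)=\Z$ because $k$ is algebraically closed. By Theorem~\ref{thm:AF}(b), the cokernel is therefore killed by $12$. A homomorphism $\Z\to\Z$ with finite cokernel is injective, so $\bN_{-4}(k)=0$. Moreover, there is a class $\sigma\in[Q,\Symp_4]_\bullet$ with $q\sigma=12\cdot\mathrm{id}_Q$.

Now $Q$ is an $H$-space, being $\A^1$-equivalent to the quadric $\sum_{j=1}^4x_jy_j=1$ of split octonions of norm one (see \cite{DI}). By the Eckmann--Hilton argument, the sum of two pointed maps from a simplicial suspension to $Q$ is their pointwise product. Applying this to the suspension $Q$, we see that $12\cdot\mathrm{id}_Q$ is the twelfth power map. Applying it to $U_+\wedge S^i$, we see that this map induces multiplication by $12$ on $\pi_i(Q)$. So $q_*\sigma_*=12$ on $\pi_i(Q)$, and $12\bT_i=0$.

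Finally, by (M2) the action map $(\Gm)_+\wedge Q\to Q$ defines a section over $\Gm$ of $\pi_3(Q)_{-4}=\KMW_0$, its degree. Scaling one coordinate by a unit $u$ has degree $\langle u\rangle$, so this section is $\langle t^{-1}\rangle^2=1$ (compare \cite[Corollary 4.9]{AF}). The action map is thus pointed $\A^1$-homotopic to the projection, locally on $\Gm$. Hence $\Gm$ acts trivially on each sheaf $\pi_i(Q)$, and on its quotient $\bT_i$.
\end{proof}

\section{The Moore--Postnikov tower of $(c_1,c_2)$}

From now on $X$ is a smooth affine fourfold. Affine representability identifies $\mathcal V_2(X)$ with $[X,\BGL_2]$ \cite[Theorem 1]{AHW}, and the Chern class map is induced by a morphism
\[
\BGL_2\to K(\KM_1,1)\times K(\KM_2,2).
\]
This morphism is an isomorphism on $\pi_1=\Gm$. Its homotopy fiber $\cF$ is $\A^1$-simply connected, and $\pi_2(\cF)\cong\bI^3$ with the usual action of $\Gm$ \cite[Proposition 2.2.1 and its proof]{AFH}. The target has no homotopy sheaves above degree $2$, so
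\[
\pi_i(\cF)\cong\pi_i(\BGL_2)\cong\pi_{i-1}(\SL_2)\qquad(i\geq3).
\]
On these sheaves $\Gm$ acts by conjugation through the section $t\mapsto\diag(t,1)$ of the determinant, that is, as in Section~\ref{sec:symplectic}.

Let $\cE^{(i)}$ be the stages of the Moore--Postnikov factorization, where $\cE^{(1)}$ is the target. We use the following standard consequences of obstruction theory \cite[\S6.1]{AFsplit}. Since $X$ has dimension $4$, the Chern class map factors as
\[
[X,\BGL_2]\cong[X,\cE^{(4)}]\to[X,\cE^{(3)}]\to[X,\cE^{(2)}]\to[X,\cE^{(1)}].
\]
If a class in $[X,\cE^{(i-1)}]$ lies over the line bundle $\cL\in[X,K(\KM_1,1)]$, then its preimage in $[X,\cE^{(i)}]$ is either empty or a quotient of the set $H^i(X,\pi_i(\cF)(\cL))$. For every $\cL$ we shall prove:
\begin{enumerate}
\item[(Stage 1)] $H^2(X,\bI^3(\cL))\cong\Hmot^5(X,\Z/2(3))$.
\item[(Stage 2)] If $\operatorname{char}k\neq3$, then $H^3(X,\pi_2(\SL_2)(\cL))$ is a quotient of $\CH^3(X)/2$.
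\item[(Stage 3)] $H^4(X,\pi_3(\SL_2)(\cL))=0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(a,b)\in\CH^1(X)\times\CH^2(X)$, and let $\cL$ be the line bundle with $c_1(\cL)=a$. By Stage 1, the pair has at most $|\Hmot^5(X,\Z/2(3))|$ preimages in $[X,\cE^{(2)}]$. By Stage 2, each of these has at most $|\CH^3(X)/2|$ preimages in $[X,\cE^{(3)}]$. By Stage 3, each of those has at most one preimage in $[X,\cE^{(4)}]\cong\mathcal V_2(X)$.
\end{proof}

\subsection{The first stage}

By \eqref{eq:restrict} and Lemma~\ref{lem:BO}, the sheaf $\bI^4(\cL)$ has no cohomology in degrees $\geq2$. Hence \eqref{eq:I} gives $H^2(X,\bI^3(\cL))\cong H^2(X,\KM_3/2)$. The Milnor conjecture provides an exact sequence \cite[Theorem 1.3]{Totaro}
\[
\Hmot^5(X,\Z/2(2))\to\Hmot^5(X,\Z/2(3))\to H^2(X,\KM_3/2)\to\Hmot^6(X,\Z/2(2)).
\]
Its outer terms vanish because the degree exceeds twice the weight \cite[Theorem 19.3]{MVW}. This proves Stage 1.\qed

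\subsection{The second stage}\label{sec:stage2}

Assume $\operatorname{char}k\neq3$. By Lemma~\ref{lem:twelve}, the quotient $\bT_3$ of $\pi_3(Q)=\KMW_4$ sits in an exact sequence of strictly $\A^1$-invariant sheaves killed by $12$,
\[
0\to\bR\to\KMW_4/12\to\bT_3\to0.
\]
Proposition~\ref{prop:top}(b) gives $H^4(X,\bR)=H^4(X,\bT_3)=0$. By \eqref{eq:restrict} and Lemma~\ref{lem:BO},
\begin{equation}\label{eq:mod12}
H^3(X,\KMW_4/12)\cong H^3(X,\KM_4/12)=0.
\end{equation}
It follows that $H^3(X,\bT_3)=0$ as well. As $\Gm$ acts trivially on $\bT_3$, twisting \eqref{eq:pi2} by $\cL$ now gives
\[
H^3(X,\pi_2(\SL_2)(\cL))\cong H^3(X,\KSp_3(\cL)).
\]
Stage 2 follows from Theorem~\ref{thm:AF}(c).\qed

\subsection{The third stage}\label{sec:stage3}

As $\Gm$ acts trivially on $\bT_4$, twisting \eqref{eq:pi3} by $\cL$ gives an exact sequence
\[
H^4(X,\bT_4)\to H^4(X,\pi_3(\SL_2)(\cL))\to H^4(X,\bN(\cL)).
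\]
By Lemma~\ref{lem:twelve} we have $12\bT_4=0$ and $\bN_{-4}(k)=0$. So the left term vanishes by Proposition~\ref{prop:top}(b), and the right term by Proposition~\ref{prop:top}(a). This proves Stage 3, which is Theorem~\ref{thm:vanishing}, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Fourfolds in characteristic $3$}\label{sec:three}

The hypothesis $\operatorname{char}k\neq3$ was used only in \eqref{eq:mod12}. To remove it we prove a counterpart of Lemma~\ref{lem:BO} at the characteristic. The proof combines G.~W.~Anderson's degree estimate for the Cartier operator \cite{Anderson} with the usual Lang-type surjectivity argument.

\begin{lemma}\label{lem:p}
If $\operatorname{char}k=p>0$ and $X$ is a smooth affine fourfold, then $H^i(X,\KM_4/p)=0$ for $i\geq2$.
\end{lemma}

\begin{proof}
We work in the Zariski topology. The Cartier operator $C\colon\Omega^4_X\to\Omega^4_X$ is additive and satisfies $C(f^p\omega)=fC(\omega)$. By the Bloch--Gabber--Kato theorem \cite[Theorem 2.1]{BK} and the Gersten resolution for logarithmic forms \cite{GS}, the map $d\log$ identifies $(\KM_4/p)|_X$ with $\ker(1-C)$. Since $X$ is affine, $\Omega^4_X$ has no higher cohomology. It therefore suffices to show that $1-C$ is surjective on $\Omega^4(U)$ for every affine open $U\subset X$.

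Choose algebra generators $x_1,\dots,x_r$ of $\mathcal O(U)$ and module generators $\omega_1,\dots,\omega_s$ of $\Omega^4(U)$. Let $V_m$ be the $k$-span of the forms $x^\alpha\omega_j$ with $|\alpha|\leq m$. These finite-dimensional spaces exhaust $\Omega^4(U)$. Pick $c$ such that $V_c$ contains the finitely many forms $C(x^\gamma\omega_j)$ in which all exponents of $x^\gamma$ are less than $p$. The formula $C(x^{p\beta+\gamma}\omega_j)=x^\beta C(x^\gamma\omega_j)$ shows that
\[
C(V_m)\subset V_{\lfloor m/p\rfloor+c}\subset V_m\qquad\text{for }m\geq2c.
\]
For such $m$, choose a basis $v_1,\dots,v_n$ of $V_m$. The map
\[
(w_1,\dots,w_n)\mapsto(1-C)\Bigl(\sum_l w_l^pv_l\Bigr)=\sum_l w_l^pv_l-\sum_l w_lC(v_l)
\]
is a morphism $\A^n\to\A^n$ whose $l$-th coordinate is $w_l^p$ plus a linear form. It is finite, hence surjective on $k$-points. Thus $(1-C)V_m=V_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
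We have $\KM_4/12\cong\KM_4/4\oplus\KM_4/3$. In characteristic $3$, Lemma~\ref{lem:BO} applies to the first summand and Lemma~\ref{lem:p} to the second. So \eqref{eq:mod12} holds, and the rest of the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\end{document}
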